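\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\dssnr}{\delta_{\mathrm S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Robust Subspace Recovery Beyond the Phase Transition of Tyler's M-Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robust subspace recovery (RSR) asks for a $d$-dimensional subspace of $\R^D$ that contains, or nearly contains, a fraction $\alpha$ of the given points. On worst-case data the problem becomes hard when the dimension-scaled signal-to-noise ratio (DS-SNR) drops below 1, and Tyler's M-estimator (TME) succeeds down to that value. We show that this barrier is absent for typical inliers. Take $O(d)$ noisy inliers from any centered log-concave distribution, and let the outliers be adversarial. A boosted form of TME finds a list of subspaces of dimension at most $(1+\beta)d$, one of which fits the inliers to within a constant multiple of the noise level. Its running time is a polynomial times $\exp(O(\log^2(2/\alpha)))$. For noiseless data in general position, with $d/D$ bounded away from 1, this gives exact recovery in polynomial time at every constant DS-SNR. We also study the transition in the noisy Gaussian model with $D=2d$ and about $d\log d$ inliers. Polynomial time suffices when the DS-SNR exceeds $d^{-1+\gamma}$. Below $d^{-1-\gamma}$, statistical query algorithms need $\exp(\Omega(\log^2(1/\alpha)))$ queries.
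\end{abstract}

\section{Introduction}

In robust subspace recovery (RSR) one is given points $\calX=\{x_j\}_{j=1}^N\subset\R^D\setminus\{0\}$. Among them are $n_1$ inliers, which lie on or near an unknown $d$-dimensional linear subspace $L_*$. The other $n_0$ points are outliers, and the task is to find $L_*$. The amount of signal is measured by the inlier fraction $\alpha$ or by the \emph{dimension-scaled signal-to-noise ratio} (DS-SNR)~\cite{YZL}:
\[
\alpha=\frac{n_1}{N},\qquad \dssnr=\frac{n_1/d}{n_0/(D-d)} .
\]

For noiseless data, earlier work singles out the value $\dssnr=1$. Call $\calX$ \emph{in general position} if $n_0\ge D-d$ and any $D$ points that include at most $d$ inliers are linearly independent.

\begin{theorem}[Hardt and Moitra~\cite{HM}]\label{thm:HM}
If $\calX$ is noiseless and in general position and $\dssnr>1$, then $L_*$ can be found in polynomial time. Without assumptions on the data, finding a subspace with $\dssnr\ge1-\epsilon$ is Small Set Expansion hard for every $\epsilon\in(0,1)$.
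\end{theorem}

Zhang~\cite{Zhang} proved that Tyler's M-estimator (TME)~\cite{Tyler} also succeeds when $\dssnr>1$. Lerman and Zhang recently settled the boundary case.

\begin{theorem}[Lerman and Zhang~\cite{LZ}]
Suppose that $\calX$ is noiseless, $\dssnr\ge1$, and $|\calX\cap L|/\dim L<n_1/d$ for every nonzero proper subspace $L\ne L_*$. Then the TME iterates converge to a matrix whose image is $L_*$.
\end{theorem}

They ask for the computational limits of RSR with noisy, random inliers, and for efficient algorithms that reach those limits. The hard instances of Theorem~\ref{thm:HM} say little about this question, because each of their points has only two nonzero coordinates.

The known ways to go below $\dssnr=1$ all have a price. In the Gaussian haystack model with $N=O(D)$ and points of comparable norm, the guarantees in \cite{Reaper,GGD} require $\dssnr\gtrsim1$. The subspace-constrained Tyler estimator works below 1 and tolerates noise, but it needs a good initialization, which is known to be available in an asymptotic Gaussian model~\cite{STE}. Lifting to tensors of order $\ell$ handles $\alpha\approx(d/D)^\ell$ for smoothed data, but needs on the order of $d^\ell$ inliers~\cite{BCPV}. List-decoding algorithms~\cite{RY,BK,DKLPP} allow adversarial outliers and any constant $\alpha$, but they need many samples. The bound is $(D\log D/\alpha)^{16}$ in~\cite{BK} and $\widetilde O(D^2/\alpha^6)$ in~\cite{DKLPP}. Both achieve a Frobenius-type error of $\mathrm{poly}(1/\alpha)$, and small error is obtained in~\cite{BK} with $D^{\mathrm{poly}(1/\alpha)}$ samples. To our knowledge, no earlier efficient algorithm reaches an arbitrarily small DS-SNR with $O(d)$ inliers and adversarial outliers.

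\subsection{A Weighted and Regularized TME}

Given masses $\mu_j>0$ with $\sum_j\mu_j\le1$ and parameters $k,\lambda>0$, consider the equation
\begin{equation}\label{eq:fixed}
S=\lambda I+\sum_{j=1}^N\mu_jw_jx_jx_j^\top,\qquad
w_j=\min\Big\{1,\frac{k}{x_j^\top S^{-1}x_j}\Big\}.
\end{equation}
It becomes the TME equation if $\mu_j=1/N$, $k=D$, $\lambda=0$ and the cap on $w_j$ is removed. In general it defines a regularized M-estimator of scatter with Huber weights~\cite{Maronna,OT}. Our main algorithm solves \eqref{eq:fixed} approximately, picks a random data point, and moves mass toward the points that are correlated with it in the metric $S^{-1}$. It then repeats these steps.

\subsection{Main Results and Technical Contributions}

Let $\calI$ be the set of inlier indices, and let $\avg_j$ denote the average over $j\in\calI$. We write the inliers as
\begin{equation}\label{eq:model}
x_j=r_j(\xi_j+e_j),\qquad j\in\calI .
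\end{equation}
Here the $\xi_j$ span $L_*$, the $e_j$ are noise, and the factors $|r_j|\ge1$ are arbitrary, which allows heavy tails. We say that the \emph{noise level is at most} $\sigma$ if
\begin{equation}\label{eq:noise}
\avg_j\|e_j\|^2\le\sigma^2\quad\text{and}\quad\big\|\avg_je_je_j^\top\big\|\le\sigma^2/d .
\end{equation}
For example, independent $\calN(0,s^2I/D)$ noise has level $O(s)$ with high probability when $n_1\ge d$. Our only other assumption is deterministic and concerns the $\xi_j$ alone.

\begin{definition}
Let $\eta,\tau\in(0,1]$ and $T\ge1$. The family $\{\xi_j\}_{j\in\calI}$ is \emph{$(\eta,\tau,T)$-spread} if the following hold for every $v\in\R^D$, where $M(v)=\avg_j\ip v{\xi_j}^2$:
\begin{enumerate}
\item[(S1)] at most $\eta n_1$ indices satisfy $\ip v{\xi_j}^2<\tau M(v)$;
\item[(S2)] $\avg_j\big(\ip v{\xi_j}^2-TM(v)\big)_+\le\frac{\eta\tau^2}{16}M(v)$.
\end{enumerate}
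\end{definition}

This is a permeance condition in the spirit of~\cite{Reaper}. It is preserved by every linear map, so it places no restriction on the condition number of the inliers. It holds with a linear number of samples, which is the optimal order because fewer than $d$ inliers cannot span $L_*$.

\begin{proposition}\label{prop:logconcave}
For every $\eta\in(0,1)$ there are $\tau,T,C$, depending only on $\eta$, with the following property. If $n_1\ge Cd$, then $n_1$ independent samples from any centered log-concave density on $L_*$ are $(\eta,\tau,T)$-spread with probability at least $0.99$. This includes Gaussians with arbitrary covariance.
\end{proposition}

Our main theorem has no lower bound on the DS-SNR and no assumption on the outliers. They may be chosen with full knowledge of the inliers.

\begin{theorem}\label{thm:main}
For $\beta,\tau\in(0,1]$ and $T\ge1$ there is $C=C(\beta,\tau,T)$ such that the following holds. Assume \eqref{eq:model}, where $\{\xi_j\}$ is $(\beta/100,\tau,T)$-spread and the noise level is at most $\sigma$, with $\sigma>0$. Let $m\ge(1+\beta)d$. The algorithm of Section~\ref{sec:boost} returns a list of at most
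\[
\mathcal L=(2/\alpha)^{\,C\left(1+\frac{\log(1/\alpha)}{\log(2m/d)}\right)}
\]
subspaces, each of dimension at most $m$. With probability at least $0.99$, some subspace $V$ in the list satisfies
\begin{equation}\label{eq:error}
\avg_j\dist(\xi_j,V)^2\le C\sigma^2 .
\end{equation}
The running time is $\mathcal L\cdot\mathrm{poly}\big(N,D,\log(2+\max_j\|x_j\|/\sigma)\big)$.
\end{theorem}

The error in \eqref{eq:error} does not depend on $\alpha$, $d$ or $D$. For $m=(1+\beta)d$, the number $\mathcal L$ is a constant when $\alpha$ is constant, is polynomial in $N$ when $\alpha\ge\exp(-\sqrt{\log N})$, and is always at most $N^{O(\log N)}$.

Some list is unavoidable, since the outliers may imitate the inliers on another subspace. When $L_*$ is identifiable we obtain a single answer. In the next two corollaries $r_j=1$.

\begin{corollary}[Exact recovery at any DS-SNR]\label{cor:exact}
Suppose that the inliers are noiseless and $(\beta/100,\tau,T)$-spread, $n_1>d$, and $D\ge(1+\beta)d+1$. Assume further that
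\begin{enumerate}
\item any set of at most $D-d$ outliers is linearly independent modulo $L_*$;
\item no $d$-subspace other than $L_*$ contains $n_1$ or more data points.
\end{enumerate}
Then $L_*$ can be found exactly, with probability at least $0.99$, in time
\[
\mathrm{poly}\big(N,D,\log(2/\varrho)\big)\cdot\exp\Big(C\,\frac{\log^2(2/\delta)}{\log(2D/d)}\Big),\qquad\delta=\min\{\dssnr,1\}.
\]
Here the data are scaled so that $\max_j\|x_j\|=1$, and $\varrho$ is the least singular value of any linearly independent set of data points. The constant $C$ and the polynomial depend only on $\beta,\tau,T$.
\end{corollary}

Both conditions hold when $\calX$ is in general position. For rational data, $\log(2/\varrho)$ is polynomial in the input length. The running time is therefore polynomial for every constant $\dssnr>0$. It is also polynomial for $\dssnr\ge(d/D)^{O(1)}$, which is the range of~\cite{BCPV}, now with only $O(d)$ inliers.

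\begin{corollary}[One subspace under noise]\label{cor:single}
In the setting of Theorem~\ref{thm:main} there is $C'=C'(\beta,\tau,T)$ with the following property. Suppose that no subspace of dimension at most $m$ passes within distance $C'\sigma$ of more than $n_1/2$ outliers. Then, with the same time and probability bounds, one can output a single subspace $V$ with $\dim V\le m$ and $\avg_j\dist(\xi_j,V)^2\le C'\sigma^2$.
\end{corollary}

The next two theorems ask how small the DS-SNR can be before polynomial time fails. They concern independent samples from the mixture
\begin{equation}\label{eq:huber}
(1-\alpha)\,Q+\alpha\,\calN(0,\Sigma_0+\Sigma_e).
\end{equation}
Here $Q$ is an arbitrary outlier distribution, $\Sigma_0$ has image $L_*$, and $\max\{\tr\Sigma_e,\,d\|\Sigma_e\|\}\le\sigma^2\le1$.

\begin{theorem}\label{thm:poly}
For $\gamma,\epsilon\in(0,1)$ and $K\ge1$ there is $C=C(\gamma,\epsilon,K)$ such that the following holds. Suppose that the nonzero eigenvalues of $d\Sigma_0$ lie in $[1/K,K]$, and that
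\[
d\ge C,\qquad\alpha\ge d^{-1+\gamma},\qquad\alpha N\ge Cd\log D .
\]
From $N$ samples of \eqref{eq:huber}, an algorithm running in time $\mathrm{poly}(N,D)$ computes at most $N$ subspaces of dimension $d$. With probability at least $0.99$, one of them satisfies
\[
\|(I-P_V)P_{L_*}\|_F\le2K(\epsilon+\sigma^2)\sqrt d .
\]
\end{theorem}

If $Q$ does not concentrate near any $d$-subspace, this list separates new inliers from new outliers (Proposition~\ref{prop:label}). Principal component analysis can then be applied to the inliers alone.

For the lower bound we take $D=2d$ and use the noisy haystack model
\begin{equation}\label{eq:haystack}
\mathbb P_0=\calN(0,I/D),\qquad
\mathbb P_L=(1-\alpha)\,\mathbb P_0+\alpha\,\calN\Big(0,\frac{1-\sigma^2}{d}P_L+\frac{\sigma^2}{D}I\Big).
\end{equation}
A statistical query algorithm~\cite{FGRVX} sees the distribution only through the oracle $\mathrm{VSTAT}(N)$, which models access to $N$ samples. Given $f:\R^D\to[0,1]$ with mean $p$, the oracle returns $p$ with an arbitrary error of at most $\max\{1/N,\sqrt{p(1-p)/N}\}$.

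\begin{theorem}\label{thm:lower}
Let $\sigma\in(0,1)$, $b=-\log\big(1-(1-\sigma^2)^4\big)$ and $\Lambda=\log\frac1{4N\alpha^2}$. Assume that $\Lambda\ge4b$.
\begin{enumerate}
\item Any algorithm that uses $\mathrm{VSTAT}(N)$ to distinguish $\mathbb P_0$ from all the $\mathbb P_L$, with success probability $2/3$, makes at least $\frac13\exp(\Lambda^2/(8b))$ queries.
\item There is a distribution of $L$ such that every polynomial $f$ of degree at most $\Lambda^2/4$ in $N$ samples satisfies
\[
\big(\E_L\E_{\mathbb P_L}f-\E_{\mathbb P_0}f\big)^2\le e^{-\Lambda/2}\Var_{\mathbb P_0}f .
\]
\end{enumerate}
\end{theorem}

To compare the three theorems, consider \eqref{eq:haystack} with a small constant $\sigma$ and $\alpha N=Cd\log d$ expected inliers. For small $\alpha$ we have $\dssnr\approx\alpha$. If $\dssnr\ge d^{-1+\gamma}$, recovery takes polynomial time. If $\dssnr\le d^{-1-\gamma}$, then $\Lambda=\Theta(\log(1/\alpha))$. The lower bound is then $\exp(\Omega(\log^2(1/\alpha)))$, and its exponent has the same order as in Theorem~\ref{thm:main}. As far as statistical queries and low-degree tests can tell, the transition in this model is thus at $\dssnr\approx1/d$.

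The proofs rest on three ideas.
\begin{itemize}
\item \textbf{Boosting TME.} For any masses $\mu$, either the solution of \eqref{eq:fixed} already reveals $L_*$, or a constant fraction of the inliers each give a weak test for the other inliers. A multiplicative weights argument~\cite{AHK} bounds the number of times the second case can be exploited.
\item \textbf{A truncated Welch bound.} Unit vectors in dimension $d$ have mean squared inner product at least $1/d$~\cite{Welch}. For spread inliers this bound survives truncation and noise, simultaneously in all metrics. The adversary therefore gains nothing by controlling $S$, and we never need to estimate fourth moments.
\item \textbf{Dimension reduction for lifted points.} Theorem~\ref{thm:poly} confines the relevant part of the matrices $x_jx_j^\top$ to $o(d)$ dimensions in a constant number of rounds. After that, a single inlier reveals the inlier covariance.
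\end{itemize}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. The orthogonal projection onto $V$ is $P_V$, and $a_+=\max\{a,0\}$. Logarithms are natural. The constants $C,c>0$ may change from line to line and depend only on the parameters named in the statement being proved. Running times count arithmetic operations, and an eigendecomposition is charged a polynomial cost. The algorithms are given $d$, $\alpha$, $\sigma$ and these parameters.

\subsection{Paper Organization}

Section~\ref{sec:boost} describes the boosted estimator. Sections~\ref{sec:main}, \ref{sec:poly} and~\ref{sec:lower} prove Theorems~\ref{thm:main}, \ref{thm:poly} and~\ref{thm:lower}, respectively. Section~\ref{sec:discussion} discusses limitations and open problems. The appendix proves Proposition~\ref{prop:logconcave} and the two corollaries.

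\section{A Boosting Perspective of TME}\label{sec:boost}

We fix the constants
\begin{equation}\label{eq:constants}
\eta=\frac\beta{100},\qquad T_1=\frac{16T}{\tau^2},\qquad\nu=\frac{\eta^3\tau^2}{36},\qquad H=2T_1^2,\qquad\kappa=\frac{\beta}{16H^2},
\end{equation}
and the parameters
\[
\omega=\frac m{(1+\beta)d}\ge1,\quad k=\Big(1+\frac\beta2\Big)\omega d,\quad\lambda=\frac{\sigma^2}k,\quad
g=\frac{\kappa\beta}{16}+\frac\kappa2\log\omega,\quad R=\Big\lfloor\frac{\log(1/\alpha)}g\Big\rfloor+1 .
\]

The following procedure solves \eqref{eq:fixed} approximately. It is a soft version of the outlier removal of Dunagan and Vempala~\cite{DV}.

\smallskip
\noindent\textbf{Procedure} \textsc{Scatter}$(\mu)$. Start with all $w_j=1$. Throughout, let
\[
S=\lambda I+\sum_{j=1}^N\mu_jw_jx_jx_j^\top,\qquad q_j=x_j^\top S^{-1}x_j .
\]
While some $j$ has $w_jq_j>(1+\eta)k$, replace that $w_j$ by $w_j/(1+\eta)$. Return $w$, $S$, and the span $V$ of the eigenvectors of $S$ with eigenvalue at least $\lambda/\eta$.

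\smallskip
\noindent\textbf{One run of the algorithm.} Start with $\mu_j=1/N$ and repeat the following round $R$ times.
\begin{enumerate}
\item Call \textsc{Scatter}$(\mu)$ and add $V$ to the list.
\item Choose an \emph{anchor} $i$ uniformly from $\{1,\dots,N\}$.
\item For every $j$, set
\begin{equation}\label{eq:update}
\mu_j\leftarrow\mu_j\,(1-\kappa+\kappa s_{ij}),\qquad\text{where }\ s_{ij}=\frac{w_j\,(x_i^\top S^{-1}x_j)^2}{q_i}.
\end{equation}
\end{enumerate}
The full algorithm makes $\lceil5(8H/(\alpha\beta))^R\rceil$ independent runs and returns all the subspaces found.

\begin{lemma}\label{lem:scatter}
Suppose that $\sum_j\mu_j\le1$. Then \textsc{Scatter} stops after $O\big(N\eta^{-1}\log(2+\max_j\|x_j\|/\sigma)\big)$ steps, and its output has these properties:
\begin{enumerate}
\item[(a)] if $q_j\ge k$, then $w_jq_j\ge k$;
\item[(b)] $\dim V\le m$, and $\dist(x,V)^2\le(\lambda/\eta)\,x^\top S^{-1}x$ for all $x\in\R^D$;
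\item[(c)] $\sum_{j=1}^N\mu_js_{ij}\le1$ for every $i$. Hence \eqref{eq:update} preserves the inequality $\sum_j\mu_j\le1$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:scatter}}

Since $S\succeq\lambda I$, we always have $q_j\le\|x_j\|^2/\lambda$. A weight that has just been reduced is therefore at least $k\lambda/\|x_j\|^2=\sigma^2/\|x_j\|^2$. This bounds the number of steps.

The matrix $S$ only decreases, so each $q_j$ only increases. Once $w_j$ has been reduced, the inequality $w_jq_j\ge k$ thus holds until the end. If $w_j$ is never reduced, then $w_jq_j=q_j$. This proves (a).

At termination,
\[
\tr(I-\lambda S^{-1})=\sum_j\mu_jw_jq_j\le(1+\eta)k .
\]
Every eigenvalue of $S$ contributes a nonnegative amount to the left side, and those that are at least $\lambda/\eta$ contribute at least $1-\eta$. Hence
\[
\dim V\le\frac{1+\eta}{1-\eta}\,k\le(1+3\eta)(1+\beta/2)\,\omega d\le m .
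\]
The second part of (b) follows from $S^{-1}\succeq(\eta/\lambda)(I-P_V)$.

For (c), let $u_i=S^{-1/2}x_i/\sqrt{q_i}$, which is a unit vector. Then $\sum_j\mu_js_{ij}=u_i^\top(I-\lambda S^{-1})u_i\le1$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The proof has three steps. The first shows that the inliers remain correlated with one another in every metric. The second shows that, as long as $L_*$ has not been found, many anchors increase the masses of the inliers. The third shows that these masses cannot increase $R$ times in a row.

\textbf{Step 1: A truncated Welch bound.}
The following lemma, with the constants \eqref{eq:constants}, is proved in Section~\ref{sec:welch}.

\begin{lemma}\label{lem:welch}
Let $\{y_j\}_{j\in\calI}$ be an $(\eta,\tau,T)$-spread family that spans at most $d$ dimensions and has $\avg_j\|y_j\|^2=1$. Let $\{f_j\}_{j\in\calI}$ satisfy $\avg_j\|f_j\|^2\le\nu$ and $\|\avg_jf_jf_j^\top\|\le\nu/d$. Then there is $J\subseteq\calI$ such that $\|y_j+f_j\|^2\ge\tau/8$ for all $j\in J$, and the unit vectors $u_j=(y_j+f_j)/\|y_j+f_j\|$ satisfy
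\[
\frac1{n_1^2}\sum_{i,j\in J}\min\{d\ip{u_i}{u_j}^2,\,T_1^2\}\ge1-14\eta .
\]
\end{lemma}

\textbf{Step 2: Analysis of one round.}
Fix a round and its matrix $S$, and let $t=\avg_j\xi_j^\top S^{-1}\xi_j$. Call the round \emph{successful} if $t<k/\nu$. In that case Lemma~\ref{lem:scatter}(b) gives
\[
\avg_j\dist(\xi_j,V)^2\le\frac{\lambda t}\eta\le\frac{\sigma^2}{\eta\nu},
\]
which is \eqref{eq:error}.

Now suppose that $t\ge k/\nu$. We claim that at least $\beta n_1/(8H)$ anchors $i$ satisfy
\begin{equation}\label{eq:gain}
\avg_j\log(1-\kappa+\kappa s_{ij})\ge g .
\end{equation}
Set $y_j=S^{-1/2}\xi_j/\sqrt t$ and $f_j=S^{-1/2}e_j/\sqrt t$. The $y_j$ are a linear image of a spread family, so they are spread, and $\avg_j\|y_j\|^2=1$. By \eqref{eq:noise} and $S\succeq\lambda I$,
\[
\avg_j\|f_j\|^2\le\frac{\sigma^2}{\lambda t}=\frac kt\le\nu,\qquad
\big\|\avg_jf_jf_j^\top\big\|\le\frac{\sigma^2}{d\lambda t}\le\frac\nu d .
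\]
Let $J$ and $u_j$ be given by Lemma~\ref{lem:welch}. For $j\in J$ we have $u_j=\pm S^{-1/2}x_j/\sqrt{q_j}$ and
\[
q_j=r_j^2\,t\,\|y_j+f_j\|^2\ge\frac{k\tau}{8\nu}\ge k .
\]
Lemma~\ref{lem:scatter}(a) then gives $s_{ij}=w_jq_j\ip{u_i}{u_j}^2\ge k\ip{u_i}{u_j}^2$ for $i,j\in J$. Define
\[
\bar s_{ij}=(1+\beta/2)\min\{d\ip{u_i}{u_j}^2,\,T_1^2\}\quad\text{for }i,j\in J,
\]
and $\bar s_{ij}=0$ for the other pairs in $\calI\times\calI$. Then $s_{ij}\ge\omega\bar s_{ij}$ and $0\le\bar s_{ij}\le H$, and
\[
\avg_i\avg_j\bar s_{ij}\ge(1+\beta/2)(1-14\eta)\ge1+\beta/4 .
\]
Since each row average is at most $H$, at least $\beta n_1/(8H)$ indices $i\in\calI$ have $\avg_j\bar s_{ij}\ge1+\beta/8$. Fix such an $i$.

For $s\in[0,H]$, the function $x\mapsto\log(1-\kappa+\kappa se^x)$ is convex. Its derivative at $0$ is at least $\kappa s/2$, because $\kappa s\le1$. We use its tangent line at $0$, and the inequality $\log(1+x)\ge x-x^2$ for $x\ge-1/2$, to get
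\[
\log(1-\kappa+\kappa\omega s)\ge\kappa(s-1)-\kappa^2H^2+\frac{\kappa s}2\log\omega .
\]
Take $s=\bar s_{ij}$ and average over $j$. The result is at least $\kappa\beta/8-\kappa^2H^2+\frac\kappa2\log\omega=g$. This proves \eqref{eq:gain}.

\textbf{Step 3: A potential argument.}
Let $\Psi=\avg_j\log(n_1\mu_j)$. At the start of a run, $\Psi=\log\alpha$. By Jensen's inequality and Lemma~\ref{lem:scatter}(c), at all times
\[
\Psi\le\log\sum_{j\in\calI}\mu_j\le0 .
\]
An anchor that satisfies \eqref{eq:gain} raises $\Psi$ by at least $g$, and $Rg>\log(1/\alpha)$. Hence the anchors of a run cannot all satisfy \eqref{eq:gain}.

Condition on the earlier anchors, and suppose that the current round is not successful. By Step~2, its anchor satisfies \eqref{eq:gain} with probability at least $p=\alpha\beta/(8H)$. With probability at least $p^R$, this happens in every unsuccessful round of the run. On that event some round must be successful. Among $\lceil5p^{-R}\rceil$ independent runs, there is thus a successful round with probability at least $1-e^{-5}>0.99$.

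Finally, $\log(2m/d)\le\log4+\log\omega$, so $g\ge c\log(2m/d)$. The list has $R\lceil5p^{-R}\rceil\le(2/\alpha)^{CR}$ members, and this is at most $\mathcal L$ after adjusting $C$. Lemma~\ref{lem:scatter} gives the dimension bound and the cost of each round. \qed

\subsection{Proof of Lemma~\ref{lem:welch}}\label{sec:welch}

\emph{The set $J$.}
Let $\Gamma=\avg_jy_jy_j^\top$ and $M(v)=v^\top\Gamma v$. Let $\gamma_a$ be the positive eigenvalues of $\Gamma$, with orthonormal eigenvectors $v_a$. Then $\sum_a\gamma_a=1$ and $\|y_j\|^2=\sum_a\ip{v_a}{y_j}^2$. If $\|y_j\|^2<\tau/2$, then
\[
\sum_a\gamma_a\mathbf 1\{\ip{v_a}{y_j}^2<\tau\gamma_a\}>\tfrac12 .
\]
By (S1), the average over $j$ of the left side is at most $\eta$. So at most $2\eta n_1$ indices have $\|y_j\|^2<\tau/2$. By Markov's inequality, at most $\eta n_1$ indices have $\|f_j\|^2>\eta^2\tau/2$. Let $J$ consist of the remaining indices. Then $|J|\ge(1-3\eta)n_1$, and for $j\in J$,
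\begin{equation}\label{eq:J}
\|y_j\|^2\ge\tau/2,\qquad\|f_j\|\le\eta\|y_j\|,\qquad\|y_j+f_j\|^2\ge\tau/8 .
\end{equation}

\emph{Normalization preserves light tails.}
Put $z_j=y_j/\|y_j\|$ for $j\in J$, and $z_j=0$ otherwise. Let $\widehat\Gamma=\avg_jz_jz_j^\top$ and $\widehat M(v)=v^\top\widehat\Gamma v$. Fix $v$. By (S1) and Markov's inequality, at least $(3/4-4\eta)n_1\ge n_1/2$ indices $j\in J$ satisfy both $\ip v{y_j}^2\ge\tau M(v)$ and $\|y_j\|^2\le4$. Thus
\[
\widehat M(v)\ge\tau M(v)/8,\qquad\text{and so}\qquad T_1\widehat M(v)\ge(2/\tau)\,TM(v).
\]
We also have $\ip v{z_j}^2\le(2/\tau)\ip v{y_j}^2$. Condition (S2) therefore gives
\[
\avg_j\big(\ip v{z_j}^2-T_1\widehat M(v)\big)_+\le\frac2\tau\cdot\frac{\eta\tau^2}{16}M(v)\le\eta\widehat M(v).
\]
Equivalently,
\begin{equation}\label{eq:onedim}
\avg_j\min\{\ip v{z_j}^2,\,T_1\widehat M(v)\}\ge(1-\eta)\widehat M(v)\qquad\text{for all }v .
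\end{equation}

\emph{From directions to pairs.}
Let $G=\|\widehat\Gamma\|_F^2$. For $i\in J$, apply \eqref{eq:onedim} with $v=z_i$, and multiply both sides by $\min\{1,T_1G/\widehat M(z_i)\}$. This yields
\[
\avg_j\min\{\ip{z_i}{z_j}^2,\,T_1^2G\}\ge(1-\eta)\min\{\widehat M(z_i),\,T_1G\}.
\]
The same inequality is trivial for $i\notin J$. If $(\hat\gamma_a,\hat v_a)$ are the eigenpairs of $\widehat\Gamma$, then
\[
\min\{\widehat M(z_i),\,T_1G\}\ge\sum_a\hat\gamma_a\min\{\ip{\hat v_a}{z_i}^2,\,T_1\hat\gamma_a\}.
\]
By \eqref{eq:onedim} again, the average of the right side over $i$ is at least $(1-\eta)G$. Therefore
\[
\avg_i\avg_j\min\{\ip{z_i}{z_j}^2,\,T_1^2G\}\ge(1-\eta)^2G .
\]
The matrix $\widehat\Gamma$ has rank at most $d$ and trace at least $1-3\eta$. By Cauchy--Schwarz, $G\ge(1-3\eta)^2/d$. Multiplying the last display by $(1-3\eta)^2/G$, which is at most $d$, we obtain
\begin{equation}\label{eq:clean}
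\avg_i\avg_j\min\{d\ip{z_i}{z_j}^2,\,T_1^2\}\ge(1-\eta)^2(1-3\eta)^2\ge(1-4\eta)^2 .
\end{equation}

\emph{The effect of noise.}
For an array $A$, write $|A|^2=n_1^{-2}\sum_{i,j\in J}A_{ij}^2$. Let $F=\avg_jf_jf_j^\top$ and
\[
E_{ij}=\ip{y_i}{f_j}+\ip{f_i}{y_j}+\ip{f_i}{f_j}.
\]
We have $\avg_i\avg_j\ip{y_i}{f_j}^2=\tr(\Gamma F)\le\nu/d$ and $\avg_i\avg_j\ip{f_i}{f_j}^2=\tr(F^2)\le\nu/d$. Hence $|E|\le3\sqrt{\nu/d}$. For $i,j\in J$, put
\[
B_{ij}=\frac{\ip{y_i+f_i}{y_j+f_j}}{\|y_i\|\|y_j\|}=\ip{z_i}{z_j}+\frac{E_{ij}}{\|y_i\|\|y_j\|}.
\]
The function $\phi(x)=\min\{\sqrt d\,|x|,T_1\}$ is $\sqrt d$-Lipschitz. Apply it entrywise. By \eqref{eq:J}, \eqref{eq:clean} and the triangle inequality,
\[
|\phi(B)|\ge1-4\eta-\frac{2\sqrt d}\tau|E|\ge1-4\eta-\frac{6\sqrt\nu}\tau\ge1-5\eta .
\]
By \eqref{eq:J}, $\phi(\ip{u_i}{u_j})\ge(1+\eta)^{-2}\phi(B_{ij})$. The quantity in the lemma is thus at least $(1+\eta)^{-4}(1-5\eta)^2\ge1-14\eta$. \qed

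\section{Proof of Theorem~\ref{thm:poly}}\label{sec:poly}

We lift each sample $x$ to $z=d\,xx^\top$. In this section, norms and inner products of lifted points are those of the Frobenius inner product on symmetric matrices. The lift is standard in robust covariance estimation~\cite{DKLPP}, and projection onto top eigenspaces is used for list-decodable mean estimation in~\cite{DKKLT}.

Let $\Sigma=\Sigma_0+\Sigma_e$, so that $\|\Sigma\|\le2K/d$ and $\tr\Sigma\le2K$. A lifted inlier has mean $\bar z=d\Sigma$. For Gaussian $x$ we have $\Var(x^\top Ax)=2\|\Sigma^{1/2}A\Sigma^{1/2}\|_F^2$ and $\E\|x\|^4\le3(\tr\Sigma)^2$. With $B=12K^2$, a lifted inlier therefore satisfies
\begin{equation}\label{eq:lift}
\|\bar z\|^2\le Bd,\qquad\mathrm{Cov}(z)\preceq BI,\qquad\E\|z\|^2\le Bd^2 .
\end{equation}

\textbf{Step 1: The algorithm.}
In this section we set
\[
R=\lceil1/\gamma\rceil,\qquad G=2B(R+1),\qquad\lambda=16^{-(R+3)}\epsilon^2\alpha d,\qquad\lambda_t=16^{t+1}\lambda .
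\]
Split the sample into batches $0,\dots,R+1$ of size $n=\lfloor N/(R+2)\rfloor$. Let $A_0=\{z:\|z\|^2\le Gd^2\}$. For $t=0,\dots,R$, do the following.
\begin{enumerate}
\item Let $\widehat\calC_t$ be the average of $(z\otimes z)\mathbf 1_{A_t}(z)$ over batch $t$.
\item Let $\Pi_t$ be the projection onto the eigenvectors of $\widehat\calC_t+\lambda I$ with eigenvalue above $\lambda_t$, and let $k_t$ be its rank.
\item Set $A_{t+1}=A_t\cap\{z:\|\Pi_tz\|^2\le G(k_t+d)\}$.
\end{enumerate}
For each $z$ in the last batch, output the span of the top $d$ left singular vectors of the $D\times D$ matrix $\Pi_Rz$.

\textbf{Step 2: The ranks decrease.}
Let $\calC_t=\E[(z\otimes z)\mathbf 1_{A_t}(z)]$ for a new sample from the mixture \eqref{eq:huber}. We use the matrix Chernoff bound~\cite{Tropp} in the following form. Take $n$ independent positive semidefinite $\ell\times\ell$ matrices with mean $I$ and norm at most $U$. Their average lies between $I/2$ and $2I$, except with probability $2\ell e^{-n/(8U)}$.

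The set $A_t$ depends only on the earlier batches. Conditionally on them, apply the bound to
\[
(\calC_t+\lambda I)^{-1/2}\big((z\otimes z)\mathbf 1_{A_t}(z)+\lambda I\big)(\calC_t+\lambda I)^{-1/2},
\]
with $\ell\le D^2$ and $U=1+Gd^2/\lambda=O(d/\alpha)$. Since $\alpha N\ge Cd\log D$, with probability at least $0.995$ we have
\begin{equation}\label{eq:chernoff}
\tfrac12(\calC_t+\lambda I)\preceq\widehat\calC_t+\lambda I\preceq2(\calC_t+\lambda I)\qquad\text{for }t=0,\dots,R .
\end{equation}
Assume this from now on. Writing $\Pi_t^\perp=I-\Pi_t$, we get
\begin{equation}\label{eq:perp}
\Pi_t^\perp(\calC_t+\lambda I)\Pi_t^\perp\preceq2\lambda_t\Pi_t^\perp .
\end{equation}

Every positive semidefinite $X$ satisfies $X\preceq2\Pi_tX\Pi_t+2\Pi_t^\perp X\Pi_t^\perp$. Take $X=\calC_{t+1}+\lambda I$, and use $\calC_{t+1}\preceq\calC_t$ together with \eqref{eq:chernoff} and \eqref{eq:perp}. This gives
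\[
\widehat\calC_{t+1}+\lambda I\preceq4\,\Pi_t\calC_{t+1}\Pi_t+8\lambda_tI .
\]
Since $\lambda_{t+1}=16\lambda_t$, the rank $k_{t+1}$ is at most the number of eigenvalues of $\Pi_t\calC_{t+1}\Pi_t$ above $2\lambda_t$. By the definition of $A_{t+1}$, this operator has trace at most $G(k_t+d)$. Put $\zeta=G/\lambda=O(d^{-\gamma})$. Then
\[
k_{t+1}\le\zeta(k_t+d).
\]
Similarly, $\tr\widehat\calC_0\le Gd^2$ gives $k_0\le\zeta d^2$. For large $d$ we have $\zeta\le1/2$, and hence
\begin{equation}\label{eq:rank}
k_R\le\zeta^{R+1}d^2+2\zeta d=O(d^{1-\gamma}).
\end{equation}

\textbf{Step 3: One inlier reveals the mean.}
Condition on batches $0,\dots,R$, and let $z$ be a new lifted inlier. By \eqref{eq:lift}, $\E\|\Pi_tz\|^2\le B(k_t+d)$. By Markov's inequality, each of the $R+1$ constraints that define $A_R$ fails with probability at most $B/G$. Thus $z\in A_R$ with probability at least $1/2$.

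Let $z'=\E[z\mid z\in A_R]$. The covariance bound gives $\|z'-\bar z\|^2\le2B$. For a unit vector $a$ in the range of $\Pi_R^\perp$, Jensen's inequality and \eqref{eq:perp} give
\[
\frac\alpha2\ip a{z'}^2\le\ip a{\calC_Ra}\le2\lambda_R .
\]
Hence $\|\Pi_R^\perp z'\|\le\epsilon\sqrt d/8$. In addition, $\|\Pi_R(z-\bar z)\|^2\le2Bk_R$ with probability at least $1/2$. The last batch contains an inlier with this property, except with probability $e^{-\alpha n/2}\le0.005$. For that inlier and large $d$, \eqref{eq:rank} yields
\[
\|\Pi_Rz-\bar z\|\le\sqrt{2Bk_R}+\sqrt{2B}+\epsilon\sqrt d/8\le\epsilon\sqrt d .
\]

Since $\|d\Sigma_e\|_F\le\sigma^2\sqrt d$, the matrix $Z=\Pi_Rz$ is within Frobenius distance $\Delta=(\epsilon+\sigma^2)\sqrt d$ of the rank-$d$ matrix $d\Sigma_0$. Let $V$ be the subspace output for $z$. The Eckart--Young theorem gives $\|(I-P_V)Z\|_F\le\Delta$. Therefore
\[
K^{-1}\|(I-P_V)P_{L_*}\|_F\le\|(I-P_V)\,d\Sigma_0\|_F\le2\Delta ,
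\]
which proves the theorem. \qed

\begin{proposition}\label{prop:label}
In Theorem~\ref{thm:poly}, suppose that $Q\{\dist(x,V)\le h\}\le p$ for every $d$-subspace $V$, and that $4K^3(\epsilon+\sigma^2)^2+\sigma^2\le h^2/4$. Label a new point as an inlier if it is within distance $h$ of a listed subspace. If the algorithm has succeeded, then a new outlier is mislabeled with probability at most $Np$, and a new inlier with probability at most $\exp(-h^2d/(16K))$.
\end{proposition}

\begin{proof}
The first claim is a union bound. For the subspace $V$ of the theorem, a new inlier satisfies
\[
\E\dist(x,V)^2\le(K/d)\|(I-P_V)P_{L_*}\|_F^2+\sigma^2\le h^2/4 .
\]
The second claim follows from Gaussian concentration, since $\dist(\cdot,V)$ is $1$-Lipschitz and $\|\Sigma\|\le2K/d$.
\end{proof}

In the model \eqref{eq:haystack} one can take $h=1/2$ and $p=e^{-cd}$. For small $\sigma$ and $\epsilon$, polynomially many new points are then all labeled correctly with high probability. In particular, the algorithm distinguishes $\mathbb P_L$ from $\mathbb P_0$.

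\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We choose $L$ to be the graph of a random orthogonal map. The correlations between the resulting distributions can then be computed by counting invariants.

\textbf{Step 1: Correlations.}
Rescale so that $\mathbb P_0=\calN(0,I)$, and let $\rho=1-\sigma^2$. For $W\in O(d)$, let $L_W=\{(a,Wa):a\in\R^d\}$. The inlier covariance for $L_W$ is $I+\rho H_W$, where
\[
H_W=2P_{L_W}-I=\begin{pmatrix}0&W^\top\\W&0\end{pmatrix}.
\]
Let $\ell_W$ be the density of $\calN(0,I+\rho H_W)$ relative to $\mathbb P_0$. A Gaussian integral gives the inner product in $L^2(\mathbb P_0)$:
\begin{equation}\label{eq:Z}
Z:=\ip{\ell_W}{\ell_{W'}}=\det(I-\rho^2H_WH_{W'})^{-1/2}=\det(I-\rho^2U)^{-1},\qquad U=WW'^\top .
\end{equation}
The last equality holds because $H_WH_{W'}$ is block diagonal, with blocks $W^\top W'$ and $U$, and the first block is conjugate to $U^\top$.

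Let $W$ and $W'$ be independent and Haar distributed. Then $U$ is Haar distributed too. Fix an integer $s\ge0$. By Molien's formula, the coefficient of $t^j$ in $\E\det(I-tU)^{-s}$ is the dimension of the space of $O(d)$-invariant homogeneous polynomials of degree $j$ in $s$ vectors. By the first fundamental theorem of invariant theory~\cite{GW}, these invariants are generated by the $s(s+1)/2$ inner products of the vectors. Hence, coefficient by coefficient,
\begin{equation}\label{eq:molien}
\E\det(I-tU)^{-s}\le(1-t^2)^{-s(s+1)/2}.
\end{equation}
Setting $t=\rho^2$ gives $(\E Z^s)^{1/s}\le e^{b(s+1)/2}$ for $s\ge1$.

\textbf{Step 2: Statistical queries.}
We use the correlation argument of~\cite{FGRVX}, in the moment form of~\cite{BBHLS}. Fix a query $f$, with means $p_0$ under $\mathbb P_0$ and $p_W$ under $\mathbb P_{L_W}$. Let $\mathcal E$ be the set of $W$ for which $p_0$ is not a valid answer, and let $\pi$ be its Haar measure. Assume $\pi>0$. For $W\in\mathcal E$, the gap $\Delta=|p_W-p_0|$ exceeds both $1/N$ and $\sqrt{p_W(1-p_W)/N}$. Therefore
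\[
\Var_{\mathbb P_0}f\le p_0(1-p_0)\le p_W(1-p_W)+\Delta\le2N\Delta^2 .
\]
On the other hand, $p_W-p_0=\alpha\ip{f-p_0}{\ell_W-1}$. Multiply this identity by its sign, integrate over $\mathcal E$, and apply Cauchy--Schwarz in $L^2(\mathbb P_0)$. Followed by H\"older's inequality, this gives
\[
\frac{\pi^2}{2N}\le\alpha^2\,\E\big[\mathbf 1_{\mathcal E}(W)\mathbf 1_{\mathcal E}(W')\,|Z-1|\big]\le\alpha^2\pi^{2-2/s}\cdot2e^{b(s+1)/2}.
\]
Thus $\pi^{2/s}\le e^{-\Lambda+b(s+1)/2}$. Choose $s=\lfloor\Lambda/b\rfloor-1$, which is at least $\Lambda/(2b)$. Then
\[
\pi\le e^{-\Lambda s/4}\le e^{-\Lambda^2/(8b)} .
\]

Let the oracle answer $p_0$ whenever this is valid. For each fixed random seed, an algorithm with $q$ queries receives the same answers under $\mathbb P_0$ and $\mathbb P_{L_W}$, except for a set of $W$ of measure at most $qe^{-\Lambda^2/(8b)}$. Success probability $2/3$ requires this bound to be at least $1/3$. This proves the first claim.

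\textbf{Step 3: Polynomials.}
We follow the low-degree method~\cite{KWB}. The likelihood ratio of $N$ samples is
\[
Y=\E_W\prod_{i=1}^N\big(1-\alpha+\alpha\ell_W(x_i)\big).
\]
The Hermite components of $\ell_W$ of odd degree vanish, and the component of degree $2j$ is proportional to $\rho^j$. By \eqref{eq:Z}, the squared norm of the degree-$2j$ component of $Y$ is the coefficient of $t^j$ in
\[
\E_U\big(1-\alpha^2+\alpha^2\det(I-t\rho^2U)^{-1}\big)^N=\E_s\E_U\det(I-t\rho^2U)^{-s},\qquad s\sim\mathrm{Bin}(N,\alpha^2).
\]
Let $Y^{\le h}$ be the projection of $Y$ onto polynomials of degree at most $h$. For integers $u,v\ge0$,
\[
\binom{u+v}{u}=\sum_i\binom ui\binom vi\le\sum_i\frac{(uv)^i}{(i!)^2}\le e^{2\sqrt{uv}} .
\]
Combining this with \eqref{eq:molien} and $s(s+1)/2\le s^2$, we get
\[
\|Y^{\le h}\|^2\le\E_s\binom{s(s+1)/2+\lfloor h/4\rfloor}{\lfloor h/4\rfloor}\le\E_se^{s\sqrt h}\le\exp\big(N\alpha^2e^{\sqrt h}\big).
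\]
For $h=\Lambda^2/4$, the right side equals $\exp(e^{-\Lambda/2}/4)\le1+e^{-\Lambda/2}$. The second claim follows from Cauchy--Schwarz, because the difference of the means is $\ip{f-\E_{\mathbb P_0}f}{Y^{\le h}-1}$. \qed

\section{Discussion}\label{sec:discussion}

When $d/D$ is bounded away from 1, the threshold $\dssnr=1$ is an obstacle only for inliers that are far from spread. For typical inliers, reweighting a Tyler-type estimator reaches every constant DS-SNR with an optimal order of samples, adversarial outliers, and error proportional to the noise. In the noisy haystack model with about $d$ inliers, the problem instead behaves like planted clique. It is easy above roughly $\sqrt N$ inliers and appears to need quasi-polynomial time below that.

Theorem~\ref{thm:main} also applies to a union of subspaces, by treating all clusters but one as outliers. It requires no condition on the angles between the subspaces.

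Several limitations should be kept in mind. The constants in \eqref{eq:constants} have not been optimized, and we make no claim about practical performance. With noise and adversarial outliers, the subspace we find can have dimension $(1+\beta)d$. The algorithms of~\cite{BK,DKLPP} use far more samples, but they return shorter lists and are informative at much smaller codimension. Theorem~\ref{thm:lower} covers only two restricted models of computation. Jia and Vijayaraghavan~\cite{JV} have shown that low-degree bounds can mispredict the difficulty of RSR, in a different model with constant $d$ and a non-Gaussian null distribution. A reduction from planted clique to \eqref{eq:haystack} would be stronger evidence.

The main algorithmic question left open is whether the polynomial running time of Theorem~\ref{thm:poly} can be achieved under the hypotheses of Theorem~\ref{thm:main}. This would require handling outliers that depend on the inliers, as well as arbitrary inlier covariance.

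\appendix[Supplemental Results]

\subsection{Proof of Proposition~\ref{prop:logconcave}}

By linear invariance, we may assume that the distribution is isotropic on $\R^d$ and that $\|v\|=1$. Write $X=\ip v\xi$. We use three known facts.
\begin{itemize}
\item The variable $X$ has density at most $1$, and $\E X^4\le C_0$ for an absolute constant $C_0\ge1$~\cite{LV}.
\item If $n_1\ge C(\epsilon)d$, then with probability at least $0.995$ we have $|M(v)-1|\le\epsilon$ for all unit $v$~\cite{ALPT}.
\item The sets $\{x:\ip vx^2>s\}$ form a class of VC dimension $O(d)$. So if $n_1\ge C(\epsilon)d$, then with probability at least $0.995$ all their empirical measures are within $\epsilon$ of their true measures~\cite{Vershynin}.
\end{itemize}
Set $\tau=\eta^2/32$, $\theta=\eta\tau^2/16$, $T=8C_0/\theta$ and $\epsilon=\theta/(8T)$.

Since $M(v)\le2$, the fraction of indices counted in (S1) is at most $\Pr(X^2\le2\tau)+\epsilon\le\eta/2+\epsilon\le\eta$.

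For (S2), write $\min\{X^2,T/2\}=\int_0^{T/2}\mathbf 1\{X^2>s\}\,ds$. This shows that
\[
\avg_j\min\{\ip v{\xi_j}^2,T/2\}\ge\E\min\{X^2,T/2\}-\frac{\epsilon T}2\ge1-\frac{2C_0}T-\frac{\epsilon T}2 .
\]
Since $M(v)\ge1/2$, the left side of (S2) is at most
\[
M(v)-\avg_j\min\{\ip v{\xi_j}^2,T/2\}\le\epsilon+\frac{2C_0}T+\frac{\epsilon T}2\le\frac\theta2\le\theta M(v).
\]
This proves (S2). \qed

\subsection{Proof of Corollary~\ref{cor:exact}}

Noiseless data satisfy \eqref{eq:noise} for every $\sigma>0$. Run the algorithm of Theorem~\ref{thm:main} with $m=D-1$ and $\sigma=1/2,1/4,\dots$ in turn. Let $h=\sqrt{Cn_1}\,\sigma$, with $C$ as in \eqref{eq:error}. For each listed $V$, let $Y$ be the set of data points within distance $h$ of $V$. Keep the points of $Y$ that lie in the span of the other points of $Y$. If they span a $d$-subspace that contains at least $n_1$ data points, output it and stop. By condition 2, any output equals $L_*$.

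Suppose that $h\sqrt N<\varrho$, which holds after $O(\log(2N/\varrho))$ values of $\sigma$. Let $V$ satisfy \eqref{eq:error}. Then $Y$ contains every inlier. Any $D$ points of $Y$ form a matrix within Frobenius distance $h\sqrt N<\varrho$ of a singular matrix, so they are linearly dependent. Hence $Y$ does not span $\R^D$.

By condition 1, $Y$ then contains fewer than $D-d$ outliers, and they are independent modulo $L_*$. So no outlier is kept. Every inlier is kept, since otherwise some $v$ with $M(v)>0$ would be orthogonal to $n_1-1$ inliers, contrary to (S1). The procedure therefore outputs $L_*$.

For the running time, put $a=\log(2D/d)$ and $a'=\log(2/\delta)$. Since $1/\alpha=1+(D-d)/(d\dssnr)\le D/(d\delta)$, we have $\log(2/\alpha)\le a+a'$. Since $2m/d\ge\max\{2,D/d\}$, we have $\log(2m/d)\ge a/2$. Thus $\log\mathcal L=O\big((a+a')^2/a\big)=O(a+a'^2/a)$, as claimed. \qed

\subsection{Proof of Corollary~\ref{cor:single}}

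Let $h=(\sqrt C+1)\sigma/\sqrt\eta$, with $C$ as in \eqref{eq:error}, and take $C'=16h^2/(\tau\sigma^2)$, so that $h\le C'\sigma$. Output the listed subspace $V$ that has the most data points within distance $h$.

By Markov's inequality, a subspace that satisfies \eqref{eq:error} has at least $(1-\eta)n_1$ such points. Hence at least $(1/2-\eta)n_1$ inliers are within distance $h$ of $V$. At most $\eta n_1$ inliers have $\|e_j\|>h$. So there is a set $J\subseteq\calI$ with $|J|\ge(1/2-2\eta)n_1$ on which $\dist(\xi_j,V)\le2h$. By (S1), for every $v$,
\[
\frac1{n_1}\sum_{j\in J}\ip v{\xi_j}^2\ge(1/2-3\eta)\,\tau M(v)\ge\frac\tau4M(v).
\]
Summing over an orthonormal basis of $V^\perp$ gives $\avg_j\dist(\xi_j,V)^2\le16h^2/\tau=C'\sigma^2$. \qed

\end{document}
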